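\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\bA}{\mathbf A}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\chap}[1]{\bigskip\begin{center}{\LARGE\bf #1}\end{center}}

\begin{document}
\title{\bf Multi-phase lattice waves without Diophantine\\ or non-degeneracy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
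\maketitle

\begin{abstract}
We study small multi-phase travelling waves, periodic in time and quasi-periodic in space, in infinite chains with nearest neighbor forces. Kriecherbauer constructed such waves for generic analytic force laws under a Diophantine condition. We prove that most linear waves persist for \emph{every} analytic force law, and for every smooth one with a nonlinear Taylor series, at all frequencies outside a set which can accumulate only at zero. In general the exceptional set is infinite: we exhibit a sequence of frequencies at which the waves do not exist.

We also show that the absence of exact resonances is necessary and sufficient for persistence under all force laws. For a class of force laws of codimension three this last statement allows a correction, of arbitrarily high order, of the mean spacing.

The proof replaces multi-scale analysis by a Newton scheme for the wave together with its Floquet solutions. The required twist is proved rather than assumed. Finiteness of the exceptional set in each frequency band follows from a height bound of Bombieri, Masser and Zannier.
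\end{abstract}

\chap{Chapter I. Introduction}

\section{Travelling waves in nonlinear chains}

Consider the infinite chain
\begin{equation}\label{chain}
\ddot x_n=F(x_{n-1}-x_n)-F(x_n-x_{n+1}),\qquad n\in\Z .
\end{equation}
Deift, Kriecherbauer and Venakides \cite{DKV} found numerically that a half-infinite chain, driven at one end with frequency $\gamma$, emits waves of the form
\begin{equation}\label{ansatz}
x_n(t)=nb+\chi(n\omega-\gamma tg),\qquad g=(1,2,\dots,\nu),\quad \omega\in\R^\nu,\quad \chi:\T^\nu\to\R .
\end{equation}
They constructed these waves for $\nu=1$, and for all $\nu$ in the Toda lattice. Waves with a single phase, solitary or periodic, can also be obtained by variational methods \cite{FW,FV}.

For $\nu\ge2$ there are small divisors. They were overcome by Kriecherbauer \cite{K}, who refined the method of Craig--Wayne \cite{CW} and Bourgain \cite{B1}. His theorem has three restrictive hypotheses. The force $F$ is analytic; the linear wave vector is Diophantine; and a twist matrix, built from $F''(-b)$ and $F'''(-b)$, is invertible and has no zero entry. The second hypothesis discards a residual set of frequencies. The third discards, among others, every force law with $F'F'''=F''^2$ at $-b$, and so the Toda lattice itself.

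To our knowledge \cite{K} has remained the strongest result on the waves (\ref{ansatz}). The KAM theory of finite chains (\cite{Ri,HK}; see the survey \cite{BCM}) does not produce them. Recent work on spatially quasi-periodic waves in a related continuum model \cite{IZ} again assumes a Diophantine condition.

Here we ask whether the three hypotheses can simply be deleted. They can be, outside a discrete set of frequencies, and in general such a set has to be excluded.

\section{Statement of the main result}

A \emph{wave with spacing $b$} is a pair $(\chi,\omega)\in C^2(\T^\nu,\R)\times\R^\nu$ such that
\[
\gamma^2(g\cdot\partial)^2\chi(\xi)=F(-b+\chi(\xi-\omega)-\chi(\xi))-F(-b+\chi(\xi)-\chi(\xi+\omega))
\]
on $\T^\nu=(\R/2\pi\Z)^\nu$. Then (\ref{ansatz}) solves (\ref{chain}). We call $u=\chi(\cdot-\omega/2)-\chi(\cdot+\omega/2)$ the \emph{stretch} of the wave. Derivatives of $F$ written without an argument are taken at $-b$.

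\subsection{The linear lattice}

Let $F'>0$, put $\eta=\gamma/(2\sqrt{F'})$ and suppose $\nu\eta<1$. Set
\[
\theta_l=\arcsin(l\eta)\quad(1\le|l|\le\nu),\qquad \theta=(\theta_1,\dots,\theta_\nu),\qquad \omega^0=2\theta .
\]
For each $z\in\C^\nu$ the linearized chain has the wave $(\chi^{lin}_z,\omega^0)$ with stretch $\varphi_z$, where
\[
\chi_z^{lin}=\sum_{j=1}^\nu\frac{iz_j}{2j\eta}e^{i\xi_j}+\text{c.c.},\qquad
\varphi_z=\sum_{j=1}^\nu z_je^{i\xi_j}+\text{c.c.}
\]
Let $e_1,\dots,e_\nu$ be the unit vectors, $e_{-j}=-e_j$, and $\cS=\{\pm e_j\}$. A \emph{resonance} is a vector $m\in\Z^\nu\setminus\cS$ with
\[
\sin^2(m\cdot\theta)=\eta^2(m\cdot g)^2\ne0 .
\]
If there is none, $\eta$ is \emph{non-resonant}. We call $\eta$ \emph{four-wave resonant} if
\[
\sin(\theta_j+\theta_k+\vartheta)=-(j+k+l)\eta\neq0
\]
for some $j,k,l\in\{\pm1,\dots,\pm\nu\}$ and $\vartheta\in\{\theta_l,\pi-\theta_l\}$. These are algebraic conditions on $\eta$ which fail for small $\eta>0$. For each $\nu$ they therefore define a finite set.

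\subsection{Assumptions}

\noindent{\bf A1.} \emph{$F$ is $C^\infty$ near $-b$, $F'>0$, and $F^{(p)}\ne0$ for some $p\ge2$. We let $p$ be minimal.}

\noindent{\bf A2.} \emph{$1/(\nu+1)<\eta<1/\nu$ for an integer $\nu\ge2$.}

\smallskip
Every nonlinear analytic $F$ with $F'>0$ satisfies A1. Assumption A2 is the one in \cite{K}; it fixes the number of phases.

\subsection{The theorems}

Let $U_\rho=\{z\in\C^\nu:|z_j|\le\rho\}$. We say that \emph{the linear waves persist} if for every $\kappa<1$ there is a constant $C$ with the following property. For all small $\rho$ there are a compact set $\mathcal Z\subset U_\rho$ with $\operatorname{vol}\mathcal Z\ge\kappa\operatorname{vol}U_\rho$ and waves $(\chi_z,\omega_z)$, $z\in\mathcal Z$, with spacing $b$ and stretch $u_z$, such that $z\mapsto\chi_z$ is one to one and
\begin{equation}\label{close}
|\omega_z-\omega^0|+\|u_z-\varphi_z\|_\infty\le C|z|^2 .
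\end{equation}

\begin{Theorem}\label{main}
Assume A1 and A2.
\begin{itemize}
\item[(a)] There is a finite set $E_{p,\nu}$ of algebraic numbers, depending only on $p$ and $\nu$, such that the linear waves persist whenever $\eta\notin E_{p,\nu}$.
\item[(b)] Let $\eta$ be non-resonant and let $M\in\mathbb N$. If
\begin{equation}\label{odd}
p=2,\quad\text{or}\quad F^{(j)}\ne0\ \text{ for some odd $j$ with } 3\le j<2p-1,
\end{equation}
then the linear waves persist, even with $\kappa=1-\rho^M$. Without (\ref{odd}) the same holds for waves with a spacing $b'=b'(\rho)$ that satisfies $|b'-b|\le\rho^M$.
\item[(c)] Suppose that $p=3$, or that $p=2$ and $F'F'''\le2F''^2$. Then the linear waves persist if $\eta$ is not four-wave resonant. If moreover $F'F'''=F''^2$, they persist for every $\eta$.
\end{itemize}
In (a) and (b) also $\|\chi_z-\chi_z^{lin}\|_\infty\le C|z|^2$. If $F$ is analytic, then so are the profiles $\chi_z$.
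\end{Theorem}

\begin{Theorem}\label{sharp}
\begin{itemize}
\item[(a)] If $\eta$ satisfies A2 and has a resonance, then persistence at $\eta$ fails for some polynomial $F$ that satisfies A1 and (\ref{odd}).
\item[(b)] Assume A1, A2 and $F'F'''\ne F''^2$. Persistence fails if there is a resonance with $|m|_1=3$. Such a resonance exists, and A2 holds, for
\begin{equation}\label{badeta}
\eta^2=\frac{2j-1}{j^2(j^2+2j-1)},\qquad j=3,4,5,\dots
\end{equation}
\end{itemize}
Both statements remain true if the spacing is allowed to differ from $b$ by $O(|z|^2)$.
\end{Theorem}

\begin{Remark}
The hypotheses of \cite{K} imply non-resonance and $p\le3$. Thus Theorem \ref{main}(b) covers all the cases treated there. The two theorems together give the following picture.
\begin{itemize}
\item For any $F$ as in A1, the frequencies at which persistence fails can accumulate only at $0$, and at each of them $\gamma^2/F'$ is algebraic. There are infinitely many of them if $F'F'''\ne F''^2$.
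\item The conclusion of Theorem \ref{main}(b) holds for all force laws if and only if $\eta$ is non-resonant. No Diophantine estimate is involved.
\item If $p\le3$, persistence holds at every frequency allowed by A2 if and only if $F'F'''=F''^2$, that is, if and only if $F$ agrees with a Toda force to third order.
\end{itemize}
Part (c) applies to the $\alpha$- and $\beta$-chains of Fermi, Pasta and Ulam at $b=0$.
\end{Remark}

\begin{Remark}
Two points are left open. We do not know whether one can always take $b'=b$ in (b). This matters only if $F''=F'''=F^{(5)}=0$ and $\eta\in E_{p,\nu}$. Nor do we determine the exact exceptional set of each individual $F$. In the class (c), the only undecided values of $\eta$ are the four-wave resonant ones whose shortest resonance has $|m|_1\ge4$.
\end{Remark}

\section{Overview of the analysis}

We take the force as the unknown, as in \cite{J}. As in \cite{K}, the equation is split into an infinite dimensional $P$-equation and a finite dimensional $Q$-equation.

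The linearized lattice has $4\nu$ bounded Floquet solutions with zero time average, half of them travelling forward and half backward. If they are known approximately, variation of constants reduces the linearized equation to one with constant coefficients (Section \ref{lin}). We therefore solve for the wave and its Floquet solutions together. This idea goes back to Moser \cite{M}; see \cite{LV} for a version close in spirit to ours. The Floquet matrix is never diagonalized, and resonances among backward waves are absorbed into it; compare \cite{B2,XY}.

The iteration (Section \ref{iter}) starts from an approximate solution of very high order (Section \ref{appr}). The divisors may then be as small as a high power of the amplitude, so that a weak twist condition of R\"ussmann's type \cite{Ru} suffices. Chapter III solves the $Q$-equation, estimates the excluded parameters and proves the theorems. The twist conditions are verified in the appendix. This is where the special structure of the chain is used.

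\chap{Chapter II. The Small Divisor Problem}

\section{Notation and Fourier analysis}

Write $c_l=\cos\theta_l$, $t_l=\tan\theta_l$ and $\Lambda=\{n\in\Z^\nu:n\cdot g=0\}$. A \emph{relation} is a vector $n\in\Z^\nu\setminus\{0\}$ with $n\cdot\theta\in\pi\Z$; its length is $|n|_1$. A resonance $m$ yields a relation $m\pm e_l$.

For $v\in\R^\nu\setminus\{0\}$ the function $\eta\mapsto v\cdot\theta$ is not constant. Indeed, it is singular at $\eta=1/j$, where $j$ is the largest index with $v_j\neq0$. Since $e^{2in\cdot\theta}$ is an algebraic function of $\eta$ over $\mathbb Q$, each relation holds for only finitely many $\eta$, and these are algebraic.

For a function $h$ on $\T^\nu$ we write $h_m$ for its Fourier coefficients and $\av h$ for its mean. Let $\Pi$ be the projection onto the modes $m\notin\Lambda$, and $P$ the projection onto the modes $m\notin\Lambda\cup\cS$. Put $Sh=h(\cdot+\omega)$. Let $T$ be the Fourier multiplier equal to $(2\eta\,m\cdot g)^{-2}$ off $\Lambda$ and to $0$ on $\Lambda$.

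\subsection{The equation for the force}

Let $G$ be the local inverse of $u\mapsto(F(-b+u)-F(-b))/F'$. Write $G(y)=y+R(y)$, where $R$ has the Taylor series $\sum_{j\ge p}r_jy^j$. Then $r_j=-F^{(j)}/(j!F')$ for $2\le j<2p-1$, and
\[
\mu:=4r_2^2-3r_3=\frac{F'F'''-F''^2}{2F'^2}.
\]
For a wave with spacing $b-\beta$ define $y$ by $G(y)=u+\beta$. The wave equation becomes $4\eta^2(g\cdot\partial)^2\chi=y(\cdot-\omega/2)-y(\cdot+\omega/2)$. Hence
\begin{equation}\label{four}
\eta^2(m\cdot g)^2\,G(y)_m=\sin^2(m\cdot\omega/2)\,y_m\qquad(m\in\Z^\nu).
\end{equation}
Define
\[
\cF(y,\omega)=\Pi G(y)+T(S+S^{-1}-2)y,\qquad V(m,\omega)=1-\frac{\sin^2(m\cdot\omega/2)}{\eta^2(m\cdot g)^2},
\]
so that $\cF(y,\omega)_m=V(m,\omega)y_m+R(y)_m$ for $m\notin\Lambda$.

Conversely, suppose that $y$ is real, that $\bar y:=(1-\Pi)y$ is constant, and that
\begin{equation}\label{system}
\cF(y,\omega)=0,\qquad \av{G(y)}=\beta .
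\end{equation}
Put $\chi_0=0$ and
\begin{equation}\label{chi}
\chi_m=\frac{2i\sin(m\cdot\omega/2)}{(2\eta\,m\cdot g)^2}\,y_m\quad(m\notin\Lambda),\qquad
\chi_n=\frac{i\,G(y)_n}{2\sin(n\cdot\omega/2)}\quad(n\in\Lambda\setminus\{0\}).
\end{equation}
If this defines a $C^2$ function, a comparison of Fourier coefficients shows that $(\chi,\omega)$ is a wave with spacing $b-\beta$ and stretch $G(y)-\beta$. We shall solve (\ref{system}) for real even $y$.

\subsection{Interactions of linear waves}

A linear wave of frequency $l\gamma\ne0$ has wave number $2\vartheta$ modulo $2\pi$, where $\sin\vartheta=l\eta$. We call $\vartheta$ its \emph{angle}. Modulo $2\pi$ it equals $\theta_l$ (forward) or $\pi-\theta_l$ (backward). For a family of angles put $\Sigma=\sum\sin\vartheta_j$ and $\Sigma'=\sin\sum\vartheta_j$. At the product of the corresponding waves the symbol of the linear equation is $1-\Sigma'^2/\Sigma^2$.

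\begin{Lemma}\label{waves}
(i) For two angles with $\vartheta_1+\vartheta_2\notin2\pi\Z$ we have $\Sigma^2\ne\Sigma'^2$, and
\[
D_{12}:=\frac{\Sigma^2}{\Sigma^2-\Sigma'^2}=\frac12+\frac{1+\cos\vartheta_1\cos\vartheta_2}{2\sin\vartheta_1\sin\vartheta_2}.
\]
In particular, a product of two linear waves is never a linear wave of non-zero frequency.

(ii) For three angles, no two of which add up to a multiple of $2\pi$, we have $\Sigma\ne\Sigma'$, and
\[
D_{12}+D_{13}+D_{23}=2+\frac{\Sigma+\Sigma'}{2\sin\vartheta_1\sin\vartheta_2\sin\vartheta_3}.
\]
If $\Sigma^2=\Sigma'^2$, it follows that $6r_3-4r_2^2(D_{12}+D_{13}+D_{23})=-2\mu$.
\end{Lemma}

\begin{proof}
In (i) we have $\Sigma=2\sin\frac{\vartheta_1+\vartheta_2}2\cos\frac{\vartheta_1-\vartheta_2}2$ and $\Sigma^2-\Sigma'^2=4\sin^2\frac{\vartheta_1+\vartheta_2}2\sin\vartheta_1\sin\vartheta_2$. In (ii), $\Sigma-\Sigma'=4\prod_{j<k}\sin\frac{\vartheta_j+\vartheta_k}2$. The formula follows from (i) and the addition theorem for $\Sigma'$.
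\end{proof}

\subsection{The Stokes expansion}\label{stokes}

Let $q+1$ be the least odd $j$ with $3\le j<2p-1$ and $r_j\ne0$. If there is no such $j$, let $q=2p-2$. Thus (\ref{odd}) says that $p=2$ or $q<2p-2$. Note that $q=2$ if $p\le3$.

Let $a\in\R^\nu$ and $I_j=a_j^2$. Suppose that there is no resonance with $|m|_1\le J$, where $J\ge q+1$. Solving degree by degree, we obtain a real even function $Y=\bar y+\varphi_a+\cdots$ with
\[
P\cF(Y,\omega)=O(|(a,\bar y)|^{J+1}).
\]
It is a polynomial in $(a,\bar y)$ and is analytic in $\omega$ near $\omega^0$. Its terms of degree $j\ge2$ lie in the range of $P$ and have Fourier support in $|m|_1\le j$. By translation invariance, and up to errors of the same order,
\[
\cF(Y,\omega)_{e_j}=a_jQ_j(I,\bar y,\omega),\qquad \av{G(Y)}=Q_0(I,\bar y,\omega).
\]
Here $Q_j(0,0,\omega)=V(e_j,\omega)$, whose $\omega_j$-derivative at $\omega^0$ is $-1/t_j$. Hence $Q_1=\dots=Q_\nu=0$ defines $\omega=\Omega(I,\bar y)$. The equation $Q_0=\beta$ then defines $\bar y=\bar y_*(I,\beta)$. Put $\omega_*(I,\beta)=\Omega(I,\bar y_*)$.

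Let $D$ be the multiplier with $D(m)=1/V(m,\omega)$ for $m\notin\Lambda\cup\cS$, $D(0)=1$, and $D(m)=0$ otherwise. For $\beta=0$ the equations away from $\cS$ read $y=\varphi_a-DR(y)$. They are the Euler--Lagrange equations of $\frac12\sum_{D(m)\ne0}y_m^2/D(m)+\av{\int_0^yR}$. If $\widetilde W(I,\omega)$ denotes the formal critical value, the remaining equations are
\begin{equation}\label{disp}
V(e_j,\omega)+\partial_{I_j}\widetilde W(I,\omega)=0 .
\end{equation}
Odd powers of $\varphi_a$ have mean zero. The lowest term of $\widetilde W(I,\omega^0)$ is therefore
\begin{equation}\label{W}
W(I)=\frac{r_{q+1}}{q+2}\av{\varphi_a^{q+2}}-\frac{r_p^2}2\av{\varphi_a^p\,D\varphi_a^p},
\end{equation}
where the second term is present only if $q=2p-2$. With $W_j=\partial W/\partial I_j$ we get
\[
\omega_{*,j}(I,0)=\omega^0_j+t_jW_j(I)+O(|a|^{q+2}).
\]
For $q=2$, Lemma \ref{waves}(i) gives $D(2e_j)=(j\eta)^{-2}$ and $D(e_j+e_k)+D(e_j-e_k)=1$ for $j\ne k$. Hence\footnote{The resulting numbers $\partial_{a_k}^2\omega_{*,j}$ agree with the twist matrix of \cite{K} off the diagonal. On the diagonal they are one third of the entries printed there. We do not use that matrix.}
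\begin{equation}\label{W2}
W_j=-d_jI_j-2\mu\sum_kI_k,\qquad d_j=\frac{2r_2^2}{(j\eta)^2}-\mu .
\end{equation}

If $\mu=0$, the expansion with $J=3$ is available even when there are resonances with $|m|_1=3$. By Lemma \ref{waves}(ii) the cubic term of the equation at such an $m$ is $O(|a|^3|\omega-\omega^0|)$. We omit these modes from $Y$. The additional error is of higher order in all the uses below.

\section{The linearized operator}\label{lin}

\subsection{Norms}

All objects, including $\omega$, will depend on parameters in a box. Put $\varsigma=1$ if $F$ is analytic and $\varsigma=0$ otherwise. For integers $\ell$ and $\tau$, chosen in Section \ref{proofs}, and for $s\ge s_0:=\ell+\nu+2\tau+2$, set
\[
\|h\|_s^2=\sum_me^{2\varsigma|m|_1}(1+|m|)^{2s}|h_m|^2,\qquad
|h|_s=\max_{|\alpha|\le\ell}\ \sup\|\partial^\alpha h\|_{s-|\alpha|}.
\]
The derivatives and the supremum refer to the parameters. We use the standard tame estimate $|hk|_s\le C(|h|_s|k|_{s_0}+|h|_{s_0}|k|_s)$, and its analogue for composition with $G$ and the derivatives of $G$. If $\omega$ is bounded in $C^\ell$, then $S^{\pm1}$ are bounded in each of these norms.

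\subsection{Floquet frames}

Let $\iota=(l,\pm)$ with $1\le|l|\le\nu$. Choose vectors $m_\iota\in e_l+\Lambda$, with $m_{(l,+)}=e_l$. Define a row vector and a diagonal $4\nu\times4\nu$ matrix by
\[
\Phi^0_\iota=e^{im_\iota\cdot\xi},\qquad A^0_\iota=e^{i(\pm2\theta_l-m_\iota\cdot\omega^0)} .
\]
The forward entries $A^0_{(l,+)}$ equal $1$. Our choices will ensure that the backward entries differ from $1$.

For an invertible matrix $B$ and a row vector $h=\Pi h$ put
\[
L_Bh=\Pi G'(y)h+T\big((Sh)B+(S^{-1}h)B^{-1}-2h\big).
\]
Then $L_1$ is the linearization of $\cF$, and $L_A\Phi=0$ says that $\Phi$ is a system of Floquet solutions with multiplier $A$. Our unknown is $U=(y,\Phi,A)$, close to $U^0=(0,\Phi^0,A^0)$, with $y$ real and even and $\bar y$ fixed. The equation is
\[
\cG(U):=\big(P\cF(y,\omega),\,L_A\Phi\big)=0 .
\]

Let $w$ be a matrix valued function with Fourier support in $\Lambda$. Multiplication by $w$ commutes with $\Pi$ and $T$. Put $Z=(Sw)B-Aw$. Then $(S^{-1}w)B^{-1}=A^{-1}w-A^{-1}(S^{-1}Z)B^{-1}$, and so
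\begin{equation}\label{voc}
L_B(\Phi w)=(L_A\Phi)w+\cK_BZ,\qquad \cK_BZ:=T\big((S\Phi)Z-S^{-1}(\Phi A^{-1}Z)B^{-1}\big).
\end{equation}
The same operator $\cK$ gives the derivative with respect to $A$:
\begin{equation}\label{DG}
\cG'(U)(\dot y,\dot\Phi,\dot A)=\big(PL_1\dot y,\ L_A\dot\Phi+\cK_A\dot A+\Pi G''(y)\dot y\,\Phi\big).
\end{equation}
The next lemma contains no small divisors.

\begin{Lemma}\label{right}
Fix $s_1\ge s_0$, and let $|U-U^0|_{s_0}$ and $\|\omega-\omega^0\|_{C^\ell}$ be small. Each of the following problems has a solution that is linear in $f$, with $Z$ supported in $\Lambda$ and $h=\Pi h$:
\begin{itemize}
\item[(i)] $\cK_AZ+L_Ah=f$, for a row vector $f=\Pi f$;
\item[(ii)] $P(\cK_1Z+L_1h)=f$ and $\av Z=(1-A)w_0$ with $w_0\in\C^{4\nu}$, for a scalar $f=Pf$.
\end{itemize}
For $s=s_0,s_1$ the solutions are bounded in $|\cdot|_s$ by $C(|f|_s+|U-U^0|_s|f|_{s_0})$.
\end{Lemma}

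\begin{proof}
Let $f^{(l)}$ be the part of $f$ with $m\cdot g=l$, and $f^>$ the part with $|m\cdot g|>\nu$. Define the rows of $Z$ by
\[
Z_{(l,\pm)}=\mp it_l\,A^0_{(l,\pm)}\,e^{-im_{(l,\pm)}\cdot\xi}f^{(l)} .
\]
Then $\Phi^0(A^0)^{-1}Z=0$ and $T\big(\Phi^0(\cdot+\omega^0)Z\big)=f-f^>$.

For $y=0$ and $B=1$ or $B=A^0$, the operator $L_B$ acts on each column as a multiplier. On $|m\cdot g|>\nu$ its symbol is at least $1-((\nu+1)\eta)^{-2}>0$, for every real $\omega$. Let $h$ be $f^>$ divided by this symbol.

In case (ii) the forward components of $\av Z$ vanish, because $f=Pf$. Hence $\av Z=(1-A^0)w_0$ for a vector $w_0$ with only backward components. In this case we add $(A^0-A)w_0$ to $Z$.

With these choices the left hand side equals $f+\mathcal Ef$. Every term of $\mathcal Ef$ contains a factor controlled by $U-U^0$, or the factor $S\Phi^0-\Phi^0(\cdot+\omega^0)$. Thus $|\mathcal Ef|_{s_0}\le\frac12|f|_{s_0}$ and $|\mathcal Ef|_{s_1}\le\frac12|f|_{s_1}+C|U-U^0|_{s_1}|f|_{s_0}$. A Neumann series finishes the proof.
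\end{proof}

\subsection{The Newton step}\label{step}

Let $f=(f_1,f_2)$, where $f_1=Pf_1$ is real and even and $f_2=\Pi f_2$. Let $\Sym$ denote the real even part of a function; it commutes with $PL_1$. Apply Lemma \ref{right}(ii) to $f_1$, and set
\begin{equation}\label{step1}
w_n=(e^{in\cdot\omega}-A)^{-1}Z_n\quad(n\in\Lambda\setminus\{0\}),\qquad \dot y=\Sym(\Phi w+h).
\end{equation}
Next apply Lemma \ref{right}(i) to $f_2-\Pi G''(y)\dot y\,\Phi$. Call the solution $(Z',h')$, and set $X_0=0$ and
\begin{equation}\label{step2}
e^{in\cdot\omega}X_nA-AX_n=Z'_n\quad(n\in\Lambda\setminus\{0\}),\qquad \dot\Phi=\Phi X+h',\qquad \dot A=\av{Z'} .
\end{equation}
By (\ref{voc}) and (\ref{DG}),
\begin{equation}\label{newton}
\cG'(U)(\dot y,\dot\Phi,\dot A)=f+\big(\Sym P((L_A\Phi)w),\ (L_A\Phi)X\big).
\end{equation}
All the small divisors are contained in the matrices
\[
e^{in\cdot\omega}-\bA,\qquad n\in\Lambda\setminus\{0\},\qquad \bA:=1\oplus A\oplus(X\mapsto AXA^{-1}).
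\]
These have size $d=1+4\nu+16\nu^2$. The summand $1$ accounts for the divisors in (\ref{chi}).

\section{Approximate solutions}\label{appr}

By cases (a), (b) and (c) we mean the three parts of Theorem \ref{main}. We introduce parameters $(\hat a,\hat\beta,\hat y,\hat\omega)$ by
\begin{equation}\label{scale}
a=\ep\hat a,\qquad \beta=\ep^{M'}\hat\beta,\qquad \bar y=\bar y_*(I,\beta)+\ep^p\hat y,\qquad \omega=\Omega(I,\bar y)+\ep^q\hat\omega .
\end{equation}
Here $\hat a\in(0,1]^\nu$, and $(\hat y,\hat\omega)$ lies in a small cube around $0$. We put $M'=2M+2+p$, with $M=1$ in cases (a) and (c). We take $\hat\beta=0$, except in case (b) without (\ref{odd}), where $\hat\beta\in[0,1]$.

Given a large integer $K$, we shall construct $U_0$ such that, in every norm $|\cdot|_s$,
\begin{equation}\label{start}
U_0-U^0=O(\ep),\qquad \cG(U_0)=O(\ep^{K+1}).
\end{equation}

\subsection{Case (b)}

Take $J=K$ and $y=Y$. Consider the group $\Gamma=\{e^{in\cdot\omega^0}:n\in\Lambda\}$. We have $e^{in\cdot\omega^0}\ne1$ for $n\in\Lambda\setminus\{0\}$, since otherwise $n+e_1$ would be a resonance. Similarly, no choice of $m_{(l,-)}$ gives $A^0_{(l,-)}=1$, so $A^0_{(l,-)}\notin\Gamma$. Choose the $m_{(l,-)}$ in such a way that entries of $A^0$ which lie in the same coset of $\Gamma$ are equal. Then
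\begin{equation}\label{invb}
e^{in\cdot\omega^0}-\bA^0\ \text{ is invertible for all } n\in\Lambda\setminus\{0\}.
\end{equation}

Start from $(\Phi^0,A^0)$. Suppose that $L_A\Phi$ vanishes to order $j\ge1$ in $(a,\bar y,\omega-\omega^0)$. Its leading part is a trigonometric polynomial. Cancel it by the step (\ref{step2}), computed at $(U^0,\omega^0)$. This raises the order to $j+1$. After $K$ steps we have (\ref{start}), and $\Phi$ and $A$ are polynomials in $(a,\bar y,\omega-\omega^0)$.

\subsection{Cases (a) and (c)}\label{caseac}

In case (a) we assume that there is no relation of length at most $8p+1$, and take $J=8p$. In case (c) we take $J=3$. This is possible because, by Lemma \ref{waves}, either $\mu=0$ or there is no resonance with $|m|_1\le3$. In both cases let $m_{(l,-)}=e_l$, so that $A^0_{(l,-)}=e^{-4i\theta_l}\ne1$.

We first construct a frame with $L_A\Phi=O(\ep^{q+1})$ for $y=Y$ and $\hat\omega=0$.

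\emph{Forward waves.} Let $\widetilde Y$ be $Y$ evaluated at $\omega=\Omega(I,\bar y)$. Differentiate $\cF(\widetilde Y,\Omega)=O(|(a,\bar y)|^{J+1})$ at fixed $\bar y$. Up to errors $O(\ep^J)$ this gives
\[
L_1\big(a_j^{-1}\partial_{\xi_j}\widetilde Y\big)=0,\qquad
L_1\partial_{a_j}\widetilde Y+\sum_k(a_k\partial_{a_j}\Omega_k)\,T(S-S^{-1})\,a_k^{-1}\partial_{\xi_k}\widetilde Y=0 .
\]
Hence the functions $\frac12(\partial_{a_j}\mp ia_j^{-1}\partial_{\xi_j})\widetilde Y=e^{\pm i\xi_j}+O(\ep)$ form an approximate Floquet system. Its multiplier is $1+\mathcal N$, where $\mathcal N^2=0$ and $\mathcal N=O(\ep^q)$.

\emph{Backward waves.} We solve $L_B\psi=O(\ep^{q+1})$ order by order, for $\psi=e^{ie_l\cdot\xi}+O(\ep)$ and a scalar $B$ near $e^{-4i\theta_l}$. The sites that occur are $e_l+m\notin\Lambda$ with $|m|_1\le q$. The divisor at such a site is
\[
1-\frac{\sin^2(m\cdot\theta-\theta_l)}{\eta^2(l+m\cdot g)^2}.
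\]
Suppose that it vanishes for some $m\ne0$. Then $(m-e_l\pm e_{l'})\cdot\theta\in\pi\Z$, where $l'=l+m\cdot g$. Taking the scalar product with $g$ shows that $m-e_l\pm e_{l'}\neq0$. This is excluded in case (a). In case (c), Lemma \ref{waves} shows that $|m|_1=2$ and that $\eta$ is four-wave resonant. Then $\mu=0$ by hypothesis, and by Lemma \ref{waves}(ii) the term to be divided vanishes as well.

The equation at $m=0$ determines $B$. For $\hat y=0$ it gives
\[
B=\exp\big(-4i\theta_l-it_l(W_l+W_l^-)(I)\big),\qquad W_l^-=(q+1)r_{q+1}\av{\varphi_a^q}+r_p^2\,(\cdots),
\]
with $W_{-l}=W_l$ and $W^-_{-l}=W^-_l$. The last term is present only if $q=2p-2$. It is a homogeneous polynomial in $I$ whose coefficients are fixed rational functions of the $e^{i\theta_j}$ over $\mathbb Q(i)$. For $q=2$, Lemma \ref{waves}(i) gives
\begin{equation}\label{Wminus}
W_l^-=(6r_3-4r_2^2)\sum_kI_k+2r_2\Big(-2r_2\sum_kI_k\Big)=-2\mu\sum_kI_k .
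\end{equation}

For $\hat\omega\ne0$ we keep this frame $\Phi$ and multiply $A$ by $\operatorname{diag}(e^{-i\ep^qm_\iota\cdot\hat\omega})$. Altogether
\begin{equation}\label{frame}
L_A\Phi=O(\ep^{q+1}),\qquad A=A^0(1+i\ep^qA^1)+O(\ep^{q+1}).
\end{equation}
Here $A^1$ is a polynomial in the parameters and commutes with $A^0$.

We need two twist conditions.
\begin{itemize}
\item[(T1)] If $v\in\R^\nu\setminus\{0\}$ and $v\cdot g=0$, then $\sum_jt_jv_jW_j\not\equiv0$.
\item[(T2)] If $m\ne k$ are in $\Z^\nu$, with $1\le|k|_1\le2$, $m\cdot g=k\cdot g$ and $(m+k)\cdot\theta\in\pi\Z$, then $\sum_jt_j(m_jW_j+k_jW_j^-)\not\equiv0$.
\end{itemize}

\begin{Proposition}\label{twist}
(i) There is a finite set $E_{p,\nu}$ of algebraic numbers such that for $\eta\notin E_{p,\nu}$ there is no relation of length at most $8p+1$, and (T1), (T2) hold for every $F$ with the given $p$.

(ii) In case (c), conditions (T1) and (T2) hold.

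(iii) Let $\eta$ be non-resonant and assume (\ref{odd}). If $v\ne0$ and $v\cdot g=0$, then $v\cdot(\omega_*(I,0)-\omega^0)$ has a non-zero term of degree at most $\max(q,4)$ in $a$.
\end{Proposition}

The proof is given in the appendix.

Let $\hat y=\hat\omega=0$ and $n\in\Lambda\setminus\{0\}$. If we drop the error term in (\ref{frame}), the eigenvalues of $e^{in\cdot\omega}\bA^{-1}$ have the phases
\[
2(m+k)\cdot\theta+\sum_jt_j(m_jW_j+k_jW_j^-)(I)+O(\ep^{q+1}),\qquad m=n+k,\quad |k|_1\le2 .
\]
By (T1) and (T2), the sum does not vanish identically when the first term lies in $2\pi\Z$. Now split into the eigenspaces of $\bA^0$, and treat the error term by a Neumann series. We obtain
\begin{equation}\label{invac}
(e^{in\cdot\omega}-\bA)^{-1}=O(\ep^{-q}).
\end{equation}
This holds for $\hat a$ in any compact set that avoids the zeros of a certain non-zero polynomial, depending on $n$, and for small $(\hat y,\hat\omega)$.

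We shall use (\ref{invac}) for a finite set of vectors $n$, which is independent of $\ep$ and of the parameter domain. We let $\hat a$ range over finitely many disjoint closed cubes in $(0,1]^\nu$ on which (\ref{invac}) holds for these $n$. Their total volume can be taken arbitrarily close to $1$.

We now compute with power series in $\ep$ whose coefficients are trigonometric polynomials. Suppose that $P\cF(y,\omega)=O(\ep^j)$; initially $j=J+1$. The step (\ref{step1}) with $f_1=-P\cF$ gives $w,\dot y=O(\ep^{j-q})$. By (\ref{newton}) and (\ref{frame}), the new error is
\[
O(\ep^{j+1})+O(\ep^{p-2+2(j-q)}),
\]
and $L_A\Phi$ changes by $O(\ep^{p-2+j-q})$. If $j\ge2q+3-p$, we have gained one order and have preserved (\ref{frame}).

This inequality fails only in the first step of case (c) with $p=2$, where $j=4$. There $\dot y=\ep^2h^{(2)}+O(\ep^3)$. The leading coefficient of $w_n$ lies in the kernel of $e^{in\cdot\omega^0}-A^0$, so $h^{(2)}$ is a sum of linear waves. The two offending terms are
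\[
\ep^4r_2P(h^{(2)})^2\quad\text{in }P\cF,\qquad 2\ep^2r_2\Pi(h^{(2)}\Phi^0)\quad\text{in }L_A\Phi .
\]
By Lemma \ref{waves}(i) the unperturbed symbols do not vanish on their Fourier supports. They are removed by corrections $O(\ep^4)$ of $y$ and $O(\ep^2)$ of $\Phi$. This brings us to $j=5$, with (\ref{frame}) intact.

Once $P\cF=O(\ep^{K+1})$, we keep $y$ fixed and improve the frame. If $L_A\Phi=O(\ep^j)$ with $j>q$, then (\ref{step2}) gives $\dot A=O(\ep^j)$ and $X,\dot\Phi=O(\ep^{j-q})$. Since $L_A\Phi$ is linear in $\Phi$, the new error is $O(\ep^{2j-q})$. The matrix $A^1$ is unchanged. Finitely many steps give (\ref{start}).

We record that the first component of $U_0$ satisfies
\begin{equation}\label{yY}
y-Y=O(\ep^{6p})\ \text{ in case (a)},\qquad y-Y=\ep^2h^{(2)}+O(\ep^3)\ \text{ in case (c)},
\end{equation}
where $h^{(2)}$ is a sum of linear waves, for $p=3$ as well as for $p=2$.

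\section{Solution of the $P$-equation}\label{iter}

Put $N_j=\ep^{-(3/2)^j}$.

\begin{Proposition}\label{NM}
There is $\sigma=\sigma(\ell,\tau)\ge1$ with the following property. Let $K\ge5\sigma$ and assume (\ref{start}). For small $\ep$ there are $U_j=(y_j,\Phi_j,A_j)$, defined for all parameters, which converge in $|\cdot|_{s_0}$ to a limit $U_\infty$ and satisfy
\[
|U_j-U_0|_{s_0}\le C\ep^{K-\sigma}.
\]
Moreover, $\cG(U_\infty)=0$ at every parameter for which
\begin{equation}\label{good}
|\det(e^{in\cdot\omega}-\bA_j)|\ge N_j^{-\tau}\qquad\text{for all } j\ge0,\ n\in\Lambda,\ 0<|n|\le N_j .
\end{equation}
\end{Proposition}

\begin{proof}
Put $s_1=s_0+4\sigma+2K$. At $U_j$ we modify the step of Section \ref{step} in two ways. We keep only the modes $|n|\le N_j$ of $w$ and $X$. We also multiply each inverse matrix by $\phi\big(N_j^\tau\det(e^{in\cdot\omega}-\bA_j)\big)$, where $\phi$ is smooth on $\C$, vanishes on $|\cdot|\le\frac12$ and equals $1$ on $|\cdot|\ge1$.

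The step is now defined for all parameters; call it $f\mapsto\Psi_jf$. By Cramer's rule the modified inverses are bounded in $C^\ell$ by a constant times a power of $N_j$. Hence, for a suitable $\sigma$ and for $s=s_0,s_1$, the functions $w,X,Z,Z'$ and $\Psi_jf$ are bounded in $|\cdot|_s$ by
\[
CN_j^\sigma\big(|f|_s+|U_j-U^0|_s|f|_{s_0}\big).
\]
Where (\ref{good}) holds, (\ref{newton}) becomes
\[
\cG'(U_j)\Psi_jf=f+\mathcal B_j(\cG(U_j),f)-\mathcal R_jf .
\]
Here $\mathcal B_j((E',E''),f)=(\Sym P(E''w),E''X)$ and $\mathcal R_jf=(\Sym P\cK_1Z^>,\cK_AZ'^>)$, where $>$ marks the modes $|n|>N_j$.

Define recursively $E_0=\cG(U_0)$, $U_{j+1}=U_j-\Psi_jE_j$, and
\[
E_{j+1}=-\mathcal B_j(E_j,E_j)+\mathcal R_jE_j+\big[\cG(U_{j+1})-\cG(U_j)-\cG'(U_j)(U_{j+1}-U_j)\big].
\]
By induction, $E_j=\cG(U_j)$ wherever (\ref{good}) holds.

Let $\epsilon_j=|E_j|_{s_0}$ and $H_j=1+|U_j-U^0|_{s_1}+|E_j|_{s_1}$. As long as $|U_j-U^0|_{s_0}$ and $N_j^\sigma\epsilon_j$ are small, the tame estimates give
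\[
H_{j+1}\le CN_j^\sigma H_j,\qquad
\epsilon_{j+1}\le C\big(N_j^{2\sigma}\epsilon_j^2+N_j^{\sigma+s_0-s_1}H_j\big).
\]
We claim that $H_j\le N_j^{3\sigma}$ and $\epsilon_j\le N_j^{-K}$. This is true for $j=0$. If it holds for $j$, then
\[
H_{j+1}\le CN_j^{4\sigma}\le N_{j+1}^{3\sigma},\qquad \epsilon_{j+1}\le CN_j^{2\sigma-2K}\le N_{j+1}^{-K}.
\]
Finally $|U_{j+1}-U_j|_{s_0}\le CN_j^{\sigma-K}$. This keeps $U_j$ close to $U^0$ and proves the proposition.
\end{proof}

\chap{Chapter III. The Bifurcation Equation}

\section{Solution of the $Q$-equation}\label{Qeq}

In case (b) we let $\hat a$ range over the cube $[\ep^{M+1},1]^\nu$. We call a term \emph{negligible} if it is $O(\ep^{K-K_0})$ with $K_0$ independent of $K$. Division by $\hat a_j$ preserves this property.

Let $y$ be the first component of $U_\infty$. Since $y$ is real and even, what remains of (\ref{system}) is the vanishing of
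\[
\hat Q_0=\ep^{-p}\big(\av{G(y)}-\beta\big),\qquad
\hat Q_j=-t_j\,\ep^{-q}a_j^{-1}\cF(y,\omega)_{e_j}\quad(1\le j\le\nu).
\]

\begin{Lemma}
We have $\hat Q=(\hat y,\hat\omega)+O(\ep)$ in $C^\ell$. The equation $\hat Q=0$ defines $(\hat y,\hat\omega)$ as a function of $(\hat a,\hat\beta)$ which is $O(\ep)$ in $C^\ell$. In case (b) this function is negligible in $C^{\ell-1}$.
\end{Lemma}

\begin{proof}
With $Y$ in place of $y$, the first claim follows from the definitions of $\Omega$ and $\bar y_*$, because $J\ge q+1\ge p$. The correction made in Proposition \ref{NM} is negligible.

The correction (\ref{yY}) has mean zero, so it changes $\av{G(y)}$ by $O(\ep^{p+1})$. It changes $\cF_{e_j}$ by $O(\ep^{q+2})$. This is clear in case (a). In case (c) it follows from $V(e_j,\omega)=O(\ep^2)$ and from $(\varphi_ah^{(2)})_{e_j}=0$, which holds by Lemma \ref{waves}(i).

The contraction principle now gives the solution. In case (b), $\hat Q$ is negligible at $(\hat y,\hat\omega)=0$, which gives the last claim.
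\end{proof}

From now on we substitute this solution. Thus $\omega$ and the $A_j$ are functions of $(\hat a,\hat\beta)$. Put
\[
(\zeta,\delta)=(\hat a,\ep^q)\ \text{ in cases (a) and (c)},\qquad (\zeta,\delta)=(a,1)\ \text{ in case (b)}.
\]
If $\beta$ is a parameter, we include it in $\zeta$.

We claim that there is an integer $r_*$, independent of $\ell$, $\tau$ and $K$, such that for all unit vectors $v\perp g$, at every point and for small $\ep$,
\begin{equation}\label{trans}
\max_{1\le|\alpha|\le r_*}|\partial_\zeta^\alpha(v\cdot\omega)|\ge\frac\delta{C_0},\qquad
\|\omega-\omega^0\|_{C^{\ell-1}_\zeta}+\|A_j-A^0\|_{C^{\ell-1}_\zeta}\le C_0\delta ,
\end{equation}
provided that $\ell>r_*+1$ and that $K$ is large.

In cases (a) and (c), take $r_*=q$. By (T1) the leading part of $v\cdot(\omega-\omega^0)$ is a non-zero homogeneous polynomial of degree $q$, and the second bound follows from (\ref{frame}). The constant $C_0$ depends only on the polynomials $W_j$ and $A^1$, and not on the cubes.

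In case (b), $\omega$ and $A_j$ differ negligibly from fixed smooth functions of $\zeta$ near $\zeta=0$. Under (\ref{odd}), the first bound follows from Proposition \ref{twist}(iii) and the compactness of the unit sphere. Otherwise we use
\[
\omega_{*,j}(0,\beta)=2\arcsin\frac{j\gamma}{2\sqrt{F'(-b+\beta)}}+O(\beta^K).
\]
The function $v\cdot\theta$ is analytic and non-constant in $\eta$, and $F'(-b+\beta)-F'$ vanishes to the finite order $p-1$. Hence some $\beta$-derivative of the composition is non-zero at $\beta=0$. By compactness its order can be bounded uniformly in $v$.

\section{The measure of the set of resonant parameters}

The following lemma is a matrix version of the estimate for polynomials in \cite{K}. Put $r=r_*d$ and $\ell=r+2$.

\begin{Lemma}\label{meas}
There are $n_0$ and $C$, depending on the parameter domain only through $C_0$, such that for $n\in\Lambda$ with $|n|\ge n_0$ and for $0<t\le1$, on each parameter box,
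\[
\operatorname{meas}\{\zeta:|\det(e^{in\cdot\omega}-\bA_j)|<t\}\le C|n|\big(\delta^{-d}t^{1/d}\big)^{1/r}.
\]
\end{Lemma}

\begin{proof}
Using a fixed branch of the logarithm, write $\bA_j=e^{iH}$ and $\bA^0=e^{iH^0}$. The matrix $H^0$ is real and diagonal, and $H-H^0=O(\delta)$ in $C^{r+1}$.

On the set in question, some eigenvalue of $H$ is within $Ct^{1/d}$ of $n\cdot\omega-2\pi k$ for an integer $k=O(|n|)$. The other eigenvalues are bounded, so $|\det(n\cdot\omega-2\pi k-H)|\le Ct^{1/d}$.

Fix $k$ and put $h=n\cdot(\omega-\omega^0)/(\delta|n|)$. With real constants $x_1,\dots,x_d$ we have
\[
\frac{n\cdot\omega-2\pi k-H}{\delta|n|}=\operatorname{diag}(h-x_i)+O(1/|n|)\quad\text{in }C^{r+1}.
\]
Divide the $i$-th row by $1+|x_i|$, and let $f$ be the resulting determinant. Then
\[
f=\prod_i\frac{h-x_i}{1+|x_i|}+O(1/|n|)\quad\text{in }C^{r+1}.
\]
By (\ref{trans}), the $r$-jets of the factors lie in a compact set of jets that are non-zero to order $r_*$. A product of $d$ such jets is non-zero to order $r$. Hence, for $|n|\ge n_0$, we have $\max_{|\alpha|\le r}|\partial^\alpha f|\ge1/C$ everywhere, and $\|f\|_{C^{r+1}}\le C$.

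We can therefore split the box into a bounded number of boxes, on each of which a directional derivative of $\operatorname{Re}f$ or $\operatorname{Im}f$, of some order $j'\le r$, is bounded below. If $j'=0$, the small sublevel sets of $|f|$ are empty there. If $j'\ge1$, we use the excision lemma from the appendix of \cite{K}: a real function on an interval whose $j'$-th derivative has modulus at least $j'!\,c^{j'}$ is smaller than $t'$ in modulus on a set of length at most $2j't'^{1/j'}/c$.

By Fubini's theorem, $\operatorname{meas}\{|f|<t'\}\le Ct'^{1/r}$. Take $t'=C\delta^{-d}t^{1/d}$ and sum over $k$.
\end{proof}

\section{Proof of the theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
The constants are chosen in the order $r_*$, $\ell$, $\tau$, $K$, $n_0$. The cubes of Section \ref{caseac} are chosen next. Finally $\ep=\rho$ is taken small.

Let $\tau>qd$. For $0<|n|<n_0$, condition (\ref{good}) holds everywhere, by (\ref{invb}) or (\ref{invac}). By Lemma \ref{meas}, the remaining conditions remove a set of parameters $(\hat a,\hat\beta)$ of measure at most
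\[
C\ep^{-\nu-M'}\sum_jN_j^{\nu}\big(\ep^{-qd}N_j^{-\tau/d}\big)^{1/r}.
\]
This is $O(\ep^{M+1})$ if $\tau$ is large in terms of $\nu$, $p$, $r_*$ and $M$. If $\hat\beta$ is a parameter, we use Fubini's theorem to fix a value for which the same bound holds in $\hat a$, and we put $b'=b-\beta$.

The remaining values of $\hat a$ form a compact set $\mathcal M$, on which (\ref{system}) holds. On $\mathcal M$, condition (\ref{good}) with the least $j$ such that $|n|\le N_j$ gives
\begin{equation}\label{dio}
|\sin(n\cdot\omega/2)|\ge\ep^\tau|n|^{-2\tau}/C\qquad(n\in\Lambda\setminus\{0\}).
\end{equation}
By the choice of $s_0$, (\ref{chi}) then defines a $C^2$ profile $\chi$. It is analytic if $\varsigma=1$.

Let $\mathcal Z$ consist of all $z=(a_je^{i\phi_j})_j$ with $\hat a\in\mathcal M$ and $\phi\in\T^\nu$, and put $\chi_z=\chi(\cdot+\phi)$. The normalized volume on $U_\rho$ induces a density of at most $2^\nu$ in $\hat a$. This gives the volume bounds.

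The estimate (\ref{close}) follows from the construction. Here we use that $|a|$ is comparable to $\ep$ in cases (a) and (c). In case (b) we use that $\beta\le|a|^2$, and that the solution differs negligibly from the Stokes expansion.

By (\ref{chi}), the map $\hat a\mapsto(2j\eta|\chi_{e_j}|/\ep)_j$ is $O(\ep)$-close to the identity in $C^1$. It is therefore one to one on our finite union of disjoint cubes. Also $\chi_{e_j}/i>0$. Hence the coefficients of $\chi_z$ on $\cS$ determine $z$.

It remains to estimate $\chi-\chi^{lin}_a$ in cases (a) and (b). Only the modes $n\in\Lambda\setminus\{0\}$ need attention. The function $G(y)$ is a trigonometric polynomial of fixed degree plus a negligible term. The negligible term is harmless by (\ref{dio}). In the polynomial, the modes $n$ that are not relations contribute $O(|a|^2)$. Relations $n\in\Lambda$ occur only in case (a), and they have $|n|_1>8p$. For these, $G(y)_n=O(\ep^{6p})$ by (\ref{yY}), while the divisor is at least $\ep^q/C$ by (\ref{invac}).
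\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
It suffices to exclude waves that satisfy (\ref{close}) along a sequence $z\to0$ with $\min|z_j|\ge c|z|$. For such waves $y=\varphi_z+O(|z|^2)$, even if $\beta=O(|z|^2)$. By (\ref{four}),
\begin{equation}\label{eqm}
V(m,\omega)y_m+R(y)_m=0\qquad(m\notin\Lambda).
\end{equation}

(a) Let $m$ be a resonance and put $p=|m|_1$. By Lemma \ref{waves}(i), $p\ge3$. Take $F(-b+u)=u+u^p+u^{p+1}$, which satisfies (\ref{odd}).

Equation (\ref{eqm}) at the sites $e_j$ gives $\omega-\omega^0=O(|z|^{p-1})$. Hence $V(m,\omega)y_m=O(|z|^{p+1})$. On the other hand, $R(y)_m=-(\varphi_z^p)_m+O(|z|^{p+1})$, and $(\varphi_z^p)_m$ is a non-zero monomial of degree $p$ in $z,\bar z$. This contradicts (\ref{eqm}).

(b) Let $m$ be a resonance with $|m|_1=3$. Then $V(m,\omega)y_m=O(|z|^4)$, and
\[
R(y)_m=r_3(\varphi_z^3)_m+2r_2\big(\varphi_z(y-\varphi_z)\big)_m+O(|z|^4).
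\]
We need $y_{m'}$ at the sites $m'=m-e_l$. There are three cases.
\begin{itemize}
\item If $|m'|_1=2$, then $y_{m'}=-r_2D(m')(\varphi_z^2)_{m'}+O(|z|^3)$.
\item If $|m'|_1=4$ and $m'\notin\Lambda$, then $V(m',\omega^0)\ne0$ by Lemma \ref{waves}(i). Hence $y_{m'}=O(|z|^3)$.
\item If $m'\in\Lambda$, then $m'\cdot\theta$ is a sum of four forward angles whose sines add up to zero. Since $\theta_j+\theta_k<\theta_{j+k}$ for positive indices, $|m'\cdot\theta|<\pi$. By Lemma \ref{waves}(ii), $m'\cdot\theta\ne0$. So (\ref{four}) gives $y_{m'}=0$.
\end{itemize}
By Lemma \ref{waves}(ii) it follows that
\[
R(y)_m=\big(r_3-\tfrac23r_2^2(D_{12}+D_{13}+D_{23})\big)(\varphi_z^3)_m+O(|z|^4)=-\tfrac\mu3(\varphi_z^3)_m+O(|z|^4).
\]
Since $\mu\ne0$, this contradicts (\ref{eqm}).

Finally, let $\eta$ be given by (\ref{badeta}). Then $\eta^{-2}$ is not an integer, so A2 holds. Put $\psi=\arccos(1-1/j)$. We have $\sin\psi=\tan\theta_j$, and hence
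\[
\sin(\psi+\theta_j)=(2j-1)\eta,\qquad \sin(\psi-\theta_j)=\eta .
\]
Also $\cos\psi\ge2/3>\sin\theta_j$, so $\psi+\theta_j<\pi/2$. Therefore $\theta_{2j-1}=2\theta_j+\theta_1$, and $2e_j-e_{2j-1}$ is a resonance.
\end{proof}

\chap{Appendix}

\section{The twist conditions}

We now prove Proposition \ref{twist}. Write $\mathbf t=(t_1,\dots,t_\nu)$. With $w_j=t_jv_j$, a failure of (T1) means that
\begin{equation}\label{deg}
w\ne0,\qquad \sum_jw_jc_j=0,\qquad w\cdot\nabla W\equiv0 .
\end{equation}
If $1\le|k|_1\le2$, then $k\cdot g$ and $k\cdot\mathbf t$ are non-zero and have the same sign. In particular, the vector $m+k$ in (T2) is non-zero, and so it is a relation.

\subsection{A leading term of odd order}\label{pure}

Keep only the terms with $r_{q+1}$ in $W$ and $W_l^-$, and let $r_{q+1}=1$. Fix $k$ with $1\le|k|_1\le2$. We claim that the linear system
\begin{equation}\label{sys}
\sum_jt_j(m_jW_j+xk_jW_j^-)\equiv0,\qquad m\cdot g=x\,k\cdot g
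\end{equation}
for $(m,x)\in\R^{\nu+1}$ has only the trivial solution.

Since $\av{\varphi_a^{2n}}=(2n)!\sum_{|\alpha|=n}I^\alpha/\alpha!^2$, the first equation says that
\[
\sum_j\frac{m_jt_j}{\alpha_j+1}+x\,k\cdot\mathbf t=0\qquad\text{for all }|\alpha|=q/2 .
\]
Take $\alpha=(q/2)e_i$ for $i=1,\dots,\nu$. We find that all $m_jt_j$ have a common value $w_*$, and that $x\,k\cdot\mathbf t$ is a negative multiple of $w_*$. The second equation reads $w_*\sum c_j=\eta x\,k\cdot g$. Comparing signs gives $w_*=x=0$.

Consequently (T1) and (T2) hold whenever $q<2p-2$.

\subsection{Condition (T1) for $p=2$}\label{ptwo}

Assume (\ref{deg}). By (\ref{W2}), $d_jw_j=-2\mu\sum_kw_k$ for all $j$. The $d_j$ are distinct, and $w$ has at least two non-zero entries. Hence the right hand side is not zero, and we may normalize so that
\[
w_j=\mu/d_j,\qquad \sum_jw_j=-\tfrac12 .
\]
Since $\sum w_jc_j=0$, the $d_j$ must take both signs. Therefore $2r_2^2/\mu=1-c^2$ for some $c\in(0,1)$, and $w_j=(1-c_j^2)/(c_j^2-c^2)$. It follows that
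\[
0=\sum_jw_jc_j=\sum_jw_j(c_j-c)-\frac c2=\sum_j\frac{1-c_j^2}{c_j+c}-\frac c2>\sum_j(1-c_j)-\frac12 .
\]
Let $\nu\ge3$. By A2 the three largest of the numbers $j\eta$ exceed $\frac14$, $\frac12$ and $\frac34$ respectively. Hence
\[
\sum_j(1-c_j)>3-\tfrac14\big(\sqrt{15}+\sqrt{12}+\sqrt7\big)>\tfrac12 ,
\]
a contradiction. Thus (T1) always holds for $p=2$ and $\nu\ge3$.

Let $\nu=2$. Rescale $y$ so that $r_2=1$, and take $w=(\varrho,-1)$ with $\varrho=c_2/c_1$. The equations become $(2\eta^{-2}+\mu)\varrho=2\mu$ and $\frac12\eta^{-2}+\mu=2\mu\varrho$. They give $8\varrho^2-3\varrho-2=0$. So (T1) fails at exactly one point:
\[
\varrho=\frac{3+\sqrt{73}}{16},\qquad \eta^2=\frac{1-\varrho^2}{4-\varrho^2},\qquad \mu=\frac1{2\eta^2(2\varrho-1)} .
\]

We show that at this point $2\omega_{*,1}-\omega_{*,2}$ has a non-zero term of degree two in $I$, whatever $r_4$ and $r_5$ are. Put $y^{(2)}=-D\varphi_a^2$ and $f^{(3)}=r_3\varphi_a^3+2\varphi_ay^{(2)}$. The term of degree three in $\widetilde W$ is
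\[
W^{(3)}=\tfrac{r_5}6\av{\varphi_a^6}+r_4\av{\varphi_a^4y^{(2)}}+\tfrac{3r_3}2\av{(\varphi_ay^{(2)})^2}+\tfrac13\av{(y^{(2)})^3}-\tfrac12\av{f^{(3)}Df^{(3)}} .
\]
To first order, $\omega_*-\omega^0=t_1W_1\,g$. Expanding (\ref{disp}), we find that the quadratic part of $(2\omega_{*,1}-\omega_{*,2})/t_2$ is
\begin{equation}\label{quad}
w\cdot\nabla W^{(3)}+t_1W_1\,(g\cdot\partial_\omega)\,w\cdot\nabla W+\tfrac14\sum_jw_j(t_j^2-1)W_j^2 ,
\end{equation}
where $W$ depends on $\omega$ through $D$.

It remains to insert numbers. We have $\theta\approx(0.38030,\,0.83665)$ and $r_3\approx-1.39704$. The rounded values of $D$ are
\[
\begin{array}{c|ccccc}
m&(2,0)&(0,2)&(1,1)&(1,-1)&(3,0)\\
D&7.2573&1.8143&3.4430&-2.4430&2.9968\\ \hline
m&(2,1)&(2,-1)&(1,2)&(1,-2)&(0,3)\\
D&1.8290&0&1.2949&3.9328&1.0756
\end{array}
\]
We list the coefficients of forms in $I$ by decreasing powers of $I_1$:
\begin{align*}
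\av{(\varphi_ay^{(2)})^2}&\approx(276.7,\ 591.4,\ 263.3,\ 35.7),\\
\av{(y^{(2)})^3}&\approx(-640.0,\ 1418.6,\ -186.5,\ -47.5),\\
\tfrac12\av{f^{(3)}Df^{(3)}}&\approx(758.7,\ 1929.3,\ 618.7,\ 27.2),\\
\av{\varphi_a^4y^{(2)}}&\approx-(70.06,\ 282.18,\ 151.54,\ 26.51),\\
\av{\varphi_a^6}&=20\,(1,9,9,1),\\
(g\cdot\partial_\omega)W&\approx(-95.44,\ -105.82,\ 0.61).
\end{align*}
The last two terms of (\ref{quad}) add up to about $(196.2,\,778.2,\,459.3)$. Altogether (\ref{quad}) is
\[
-(467.3,\ 646.8,\ 76.6)+r_4\,(130.5,\ -104.1,\ -29.8)+\tfrac{10}3r_5\,(-6.835,\ -5.013,\ 3.504-0.010),
\]
up to rounding; the last vector is exactly $(3\varrho-9,\,18\varrho-18,\,9\varrho-3)$. The determinant of the three vectors has modulus about $5.1\cdot10^5$, which is far larger than the effect of rounding. So they are linearly independent, and (\ref{quad}) never vanishes.

Together with Section \ref{pure}, this proves Proposition \ref{twist}(iii).

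\subsection{Proof of Proposition \ref{twist}(ii)}

The case $p=3$ is covered by Section \ref{pure}. Let $p=2$ and $F'F'''\le2F''^2$. Then $\mu\le2r_2^2$, so all $d_j$ are positive. By the beginning of Section \ref{ptwo}, (T1) holds.

Suppose that (T2) fails. By (\ref{W2}) and (\ref{Wminus}),
\[
m_jt_jd_j=-2\mu\,(m+k)\cdot\mathbf t\qquad\text{for all }j .
\]
Since $m\ne0$, all $m_j$ are non-zero and have the same sign. We may assume that they are positive. Then $k\cdot g\ge\nu(\nu+1)/2>\nu$. Hence $k$ has non-negative entries, and so $\mu<0$. Write $d_j=|\mu|(1+x/j^2)$.

Since $k\cdot g\le2\nu$ and $m\ne k$, only two cases remain. In both of them $k=2e_\nu$ and $m_\nu=1$, and the equation with $j=\nu$ gives $x>5\nu^2$.
\begin{itemize}
\item $\nu=3$ and $m=(1,1,1)$. Then $t_2/t_1=(1+x)/(1+x/4)>3$. But A2 gives $t_2/t_1<2/c_2<3$.
\item $\nu=2$ and $m=(2,1)$. Then $t_2/t_1=2(1+x)/(1+x/4)>7$, so $\theta_2>\pi/3$. Hence $(m+k)\cdot\theta=2\theta_1+3\theta_2$ lies strictly between $\pi$ and $2\pi$.
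\end{itemize}
Both cases are impossible. \qed

\subsection{Condition (T1) for even $p\ge4$}\label{even}

Let $q=2p-2$ and $p\ge4$. We show that, as $F$ varies, (\ref{deg}) can hold for only finitely many $\eta$, all of them algebraic.

For $|\alpha|=p$, take $\alpha_j$ copies of $e_j$ and $\alpha_j$ copies of $-e_j$ for each $j$. Arrange these $2p$ vectors in random order, and let $m$ be the sum of the first $p$. Note that $|m|_1$ is even. Let $\bar D_\alpha$ be the expectation of $D(m)$. Expanding (\ref{W}) gives
\[
W=\frac{r_p^2\,(2p)!}2\sum_{|\alpha|=p}(\lambda-\bar D_\alpha)\frac{I^\alpha}{\alpha!^2},\qquad \lambda=\frac{r_{2p-1}}{p\,r_p^2}.
\]
Thus $w\cdot\nabla W\equiv0$ means that
\begin{equation}\label{rows}
\sum_j\frac{w_j\,(\lambda-\bar D_{\alpha+e_j})}{\alpha_j+1}=0\qquad\text{for all }|\alpha|=p-1 .
\end{equation}

Regard (\ref{deg}) as a system for $(\lambda,w)\in\mathbb P^1(\C)\times\mathbb P^{\nu-1}(\C)$. By elimination theory, it is solvable exactly where certain polynomials over $\mathbb Q$ in the $\bar D_\alpha$ and $c_j$ vanish. These are algebraic functions of $\eta$. Our claim therefore holds unless they all vanish identically. Suppose that they do. Then the system is solvable for all $\eta$ off the poles, including purely imaginary $\eta$.

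\emph{The case $\nu\ge3$.} Let $\eta\to i\infty$. Then $m\cdot\theta=i(\sum m_j)\log|\eta|+O(1)$, and $\sum m_j$ is even. Hence $D(m)\to0$ if $\sum m_j\ne0$, and $D(m)\to1$ if $\sum m_j=0$ and $m\notin\Lambda$. Therefore $\bar D_\alpha\to\pi_0-\pi_\alpha$, where
\[
\pi_0=\operatorname{Prob}\Big(\sum m_j=0\Big),\qquad
\pi_\alpha=\operatorname{Prob}\Big(\sum m_j=0,\ m\cdot g=0,\ m\ne0\Big).
\]
The number $\pi_0$ does not depend on $\alpha$. Also $\pi_\alpha=0$ if $\alpha$ has at most two non-zero entries. By compactness, the limit of (\ref{rows}) has a solution $(\lambda,w)$.

Suppose that $\lambda\ne\pi_0$; this includes $\lambda=\infty$. The rows $\alpha=(p-1)e_k$ give $\sum_jw_j=(1-1/p)w_k$ for every $k$. Hence $w=0$.

Suppose that $\lambda=\pi_0$. Take $\alpha=(p-2)e_k+e_{k\pm1}$ with $1<k<\nu$. Then $\pi_{\alpha+e_j}\ne0$ exactly for $j=k\mp1$, the vectors responsible being $m=\pm(e_{k-1}-2e_k+e_{k+1})$. Thus $w_{k-1}=w_{k+1}=0$. This gives $w=0$ if $\nu\ge4$. If $\nu=3$, the row $\alpha=(1,p-3,1)$ then gives $w_2=0$ as well.

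In each case we have a contradiction.

\emph{The case $\nu=2$.} As above, $\lambda\ne\infty$. Now (\ref{deg}) says that $W$ is a multiple of $(c_1I_1+c_2I_2)^p$, that is,
\[
\binom pj\big(\lambda-\bar D_{(p-j,j)}\big)=x\,c_1^{p-j}c_2^j\qquad(0\le j\le p)
\]
for some $x$. Since $pc_1>c_2$, the equations with $j=0,1$ determine $\lambda$ and $x$. So every $\bar D_\alpha$ stays bounded wherever $\bar D_{(p,0)}$ and $\bar D_{(p-1,1)}$ do.

On $\frac13<\eta<\frac12$, poles can come only from vectors $m$ with $1\le|m\cdot g|\le2$. For $\bar D_{(p,0)}$ and $\bar D_{(p-1,1)}$ these vectors are, up to sign, among $(2,0)$, $(-1,1)$ and $(3,-1)$. None of them is a resonance, by Lemma \ref{waves}(i) and because $2\theta_1<\theta_2<4\theta_1$.

For $\bar D_{(2,p-2)}$ they are $(2,0)$, $(-1,1)$ and $(-2,2)$. The last has positive probability, and it is a resonance when $3\theta_2-2\theta_1=\pi$. The left hand side is less than $\pi$ at $\eta=\frac13$ and equals $7\pi/6$ at $\eta=\frac12$. Hence $\bar D_{(2,p-2)}$ has a pole in between, a contradiction.

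\subsection{Proof of Proposition \ref{twist}(i)}

Let $E'$ consist of those $\eta$ which have a relation of length at most $8p+1$, together with those at which (T1) fails for some $F$ with the given $p$. By Sections \ref{pure}, \ref{ptwo} and \ref{even}, $E'$ is a finite set of algebraic numbers. It remains to treat (T2) for $q=2p-2$. We use the following result.

\smallskip\noindent
{\bf Theorem} (Bombieri, Masser and Zannier \cite[Theorem 1]{BMZ}). \emph{Let $\mathcal C$ be a closed, absolutely irreducible curve in $\mathbb G_m^\nu$, $\nu\ge2$, defined over $\overline{\mathbb Q}$ and not contained in a translate of a proper subtorus. Then the algebraic points of $\mathcal C$ that lie in some proper algebraic subgroup have bounded Weil height.}
\smallskip

This applies to the Zariski closure of the arc $\eta\mapsto(e^{2i\theta_j})_j$, because no function $n\cdot\theta$ with $n\ne0$ is constant.

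Suppose that (T2) fails for $(m,k)$, at some $\eta\notin E'$ and for some $F$. Then $m+k$ is a relation. So the numbers $e^{i\theta_j}$ are algebraic and have bounded height. Here and below the bounds depend only on $p$ and $\nu$.

Divide the first equation of (\ref{sys}), now with the full $W$ and $W_l^-$, by $r_p^2$, and compare the coefficients of the monomials in $I$. We obtain a real linear system whose entries are affine in $\lambda=r_{2p-1}/(pr_p^2)$. The coefficients of these affine functions are fixed rational functions of the $e^{i\theta_j}$, so they have bounded height.

By Section \ref{pure}, some minor of order $\nu+1$ is a non-zero polynomial in $\lambda$. It vanishes at our value of $\lambda$, because $(m,1)$ is a solution. Hence $\lambda$ is algebraic and has bounded height.

By (T1), $m$ is the only real solution with $x=1$. By Cramer's rule it has bounded height as well. Since $m$ is an integer vector, it belongs to a finite set. So $m+k$ is one of finitely many relations, and each of these holds for only finitely many $\eta$, all algebraic. Adding these values to $E'$ gives $E_{p,\nu}$. \qed

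\end{document}
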